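\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oY}{\overline{Y}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Quadratic BSDEs with mean reflection:\\ sharp conditions for solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study BSDEs with mean reflection whose generator is continuous, with quadratic growth in $z$ and general growth in $y$. Under a one-sided Osgood condition in $y$, we prove that a deterministic flat solution exists if and only if the BSDE without reflection is solvable, and we give an exact criterion for uniqueness. No exponential moment, no further regularity in $z$ and no Lipschitz condition on the loss function is assumed. We then show that the Osgood condition is sharp even for existence. For every non-Osgood modulus there is a bounded generator with this modulus of continuity, independent of $z$, for which the equation with terminal value $0$ and constraint $\E[Y_t]\geq0$ has no deterministic flat solution. Thus the existence theorems of Kobylanski and of Lepeltier and San Mart\'in do not extend to mean reflection.
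\end{abstract}

\textbf{MSC-classification}: 60H10, 60H30.

\section{Introduction}

The theory of the Backward Stochastic Differential Equation (BSDE)
\begin{equation}\label{free}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)ds-\int_t^TZ_sdB_s,\qquad t\in[0,T],
\end{equation}
begins with the Lipschitz case, settled by Pardoux and Peng \cite{PP}. For scalar equations, existence requires only continuity and growth conditions. This was shown by Lepeltier and San Mart\'in \cite{LS} for linear growth and by Kobylanski \cite{Ko} for quadratic growth in $z$ and bounded $\xi$. Briand and Hu \cite{BH06,BH08} replaced boundedness by an exponential moment.

Briand, Elie and Hu \cite{BEH} introduced BSDEs with mean reflection. Here a deterministic non-decreasing process $K$ is added to the equation,
\begin{equation}\label{push}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)ds-\int_t^TZ_sdB_s+K_T-K_t,\qquad t\in[0,T],
\end{equation}
and has to be chosen so that, for a given increasing loss function $\ell$,
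\begin{equation}\label{flat}
\E[\ell(t,Y_t)]\geq0\quad\forall t\in[0,T],\qquad\int_0^T\E[\ell(t,Y_t)]dK_t=0.
\end{equation}
They solved this problem for Lipschitz generators. The quadratic case is due to Hibon, Hu, Lin, Luo and Wang \cite{HHLLW}. Their global theorem assumes that $\xi$ and $f(t,y,0)$ are bounded, that $f$ is Lipschitz in $y$ and locally Lipschitz in $z$, and that the reflection operator associated with $\ell$ is Lipschitz for the $L^1$ norm. For bi-Lipschitz losses, Hu, Moreau and Wang \cite{HMW} removed the bound on $f(t,y,0)$. They also treated terminal values with all exponential moments when $f$ is convex or concave in $z$. Outside the quadratic setting, two-sided conditions of Mao's type in $y$ were considered by Cui and Zhao \cite{CZ} and by Li and Shi \cite{LiS}. These results rest on successive approximations, since the comparison theorem fails under mean reflection \cite{HHLLW}.

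It is natural to ask whether the reflected problem is solvable as soon as \eqref{free} is. We answer this question in terms of the modulus $\rho$ in the one-sided condition
\[
f(t,y,z)-f(t,y',z)\leq\rho(y-y'),\qquad y\geq y',
\]
which is familiar from pathwise reflection, see Fan \cite{Fan}. If $\int_{0+}du/\rho(u)=\infty$, the answer is yes, and the two solutions differ by a bounded process (Theorem \ref{exist}). Uniqueness reduces exactly to uniqueness for standard BSDEs (Theorem \ref{unique}). For bounded terminal values this gives a well-posedness result which contains that of \cite{HHLLW} (Theorem \ref{bounded}). If $\int_{0+}du/\rho(u)<\infty$, the answer is no, even for a bounded generator $f(t,y)$ and the loss $\ell(t,y)=y$ (Theorem \ref{counter}).

As in \cite{HHLLW,HMW}, we subtract $k_t=K_T-K_t$ from $Y_t$ and obtain a standard BSDE. The positive results then follow from two observations.
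\begin{itemize}
\item The solutions of these standard BSDEs can be selected so as to depend on $k$ in a non-expansive way, even when they are not unique. Distances are measured with the solutions of $-c'=\rho(2c)$.
\item Although this gives no contraction, it is enough to exclude jumps in a limit of approximate reflections, and to force two solutions to meet.
\end{itemize}

Section 2 contains the assumptions and the main results. The selection is constructed in Section 3, the positive results are proved in Section 4, and Section 5 presents the counter-example.

\subsubsection*{Notation.}
We fix $T>0$ and a $d$-dimensional Brownian motion $B$ on a complete probability space $(\Omega,\F,\PP)$. Its augmented filtration is $(\F_t)$, and $\E_t=\E[\,\cdot\,|\F_t]$. In a solution of \eqref{free} or \eqref{push}, $Y$ is continuous and adapted, and $Z$ is progressively measurable with $\int_0^T|Z_s|^2ds<\infty$ a.s. We often refer to a solution by its first component. We use the following sets:
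\begin{itemize}
\item $\mathcal S^\infty$, the bounded continuous adapted processes;
\item $\mathcal A^D$, the deterministic continuous non-decreasing $K$ with $K_0=0$;
\item $BMO$, the processes $Z$ for which $\E_\tau[\int_\tau^T|Z_s|^2ds]$ is bounded uniformly over stopping times $\tau\leq T$.
\end{itemize}
A process $Y$ is of class (D) if the variables $Y_\tau$ are uniformly integrable. A \emph{modulus} is a continuous, concave, non-decreasing function $\rho:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. It is \emph{Osgood} if $\int_0^1du/\rho(u)=\infty$.

\section{Quadratic BSDEs with mean reflection}

Generators are always progressively measurable and continuous in $(y,z)$. We consider the following assumptions, the first of which is that of \cite{BEH,HHLLW}.
\begin{itemize}
\item[$(H_\ell)$] The map $\ell:\Omega\times[0,T]\times\R\to\R$ is $\F_T$-measurable in $\omega$, continuous in $(t,y)$ and strictly increasing in $y$. Moreover $|\ell(t,y)|\leq C(1+|y|)$ for a constant $C$, and $\E[\ell(t,\infty)]>0$ for all $t$.
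\item[$(H_\xi)$] The variable $\xi$ is $\F_T$-measurable and integrable, and $\E[\ell(T,\xi)]\geq0$.
\item[$(H_q)$] For each $R>0$ there are a constant $\gamma_R>0$ and a progressively measurable process $\alpha^R\geq0$, with $\int_0^T\alpha^R_tdt<\infty$ a.s., such that
\[
|f(t,y,z)|\leq\alpha^R_t+\gamma_R|z|^2\qquad\text{whenever }|y|\leq R.
\]
\item[$(H_\rho)$] There is an Osgood modulus $\rho$ such that
\[
f(t,y,z)-f(t,y',z)\leq\rho(y-y')\qquad\text{whenever }y\geq y'.
\]
\end{itemize}

\begin{definition}
A deterministic flat solution is a triple $(Y,Z,K)$ satisfying \eqref{push} and \eqref{flat}, with $Y$ of class {\rm(D)} and $K\in\mathcal A^D$. An admissible class is a set $\mathcal C$ of continuous adapted processes of class {\rm(D)} such that $\mathcal C+\mathcal S^\infty\subset\mathcal C$. A solution is said to be in $\mathcal C$ if $Y\in\mathcal C$.
\end{definition}

Examples of admissible classes are $\mathcal S^\infty$, all continuous processes of class (D), and the classes defined by polynomial or exponential moments of $\sup_t|Y_t|$. Our first two results reduce the reflected problem to standard BSDEs in each of them.

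\begin{theorem}\label{exist}
Assume $(H_\ell)$, $(H_\xi)$, $(H_q)$ and $(H_\rho)$, and let $\mathcal C$ be admissible. There is a deterministic flat solution in $\mathcal C$ if and only if \eqref{free} has a solution in $\mathcal C$. More precisely, for every solution $\oY$ of \eqref{free} of class {\rm(D)}, there is a deterministic flat solution such that $Y-\oY$ is non-negative and bounded.
\end{theorem}

\begin{theorem}\label{unique}
Assume $(H_q)$ and $(H_\rho)$. Fix an integrable terminal value $\xi$ and an admissible class $\mathcal C$. The following are equivalent.
\begin{itemize}
\item[\rm(i)] For every prescribed $K\in\mathcal A^D$, equation \eqref{push} has at most one solution $(Y,Z)$ in $\mathcal C$.
\item[\rm(ii)] For every $\ell$ such that $(H_\ell)$ and $(H_\xi)$ hold, there is at most one deterministic flat solution in $\mathcal C$.
\end{itemize}
\end{theorem}

For bounded terminal values the Osgood condition is needed only locally, and superlinear growth as in \cite{LS2} is allowed.
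\begin{itemize}
\item[$(H_b)$] There are continuous non-decreasing functions $\varphi,\psi>0$ with $\int_0^\infty du/\psi(u)=\infty$ and
\[
|f(t,y,z)|\leq\varphi(|y|)(1+|z|^2),\qquad\sgn(y)f(t,y,z)\leq\psi(|y|)+\varphi(|y|)|z|^2.
\]
For each $R$, the inequality in $(H_\rho)$ holds for $y,y'\in[-R,R]$ with an Osgood modulus $\rho_R$.
\end{itemize}

\begin{theorem}\label{bounded}
Assume $(H_\ell)$, $(H_\xi)$ and $(H_b)$, and let $\xi$ be bounded. Then there is a deterministic flat solution in $\mathcal S^\infty\times BMO\times\mathcal A^D$. It is unique in this space if, in addition,
\begin{equation}\label{lipz}
|f(t,y,z)-f(t,y,z')|\leq\varphi(|y|)(1+|z|+|z'|)|z-z'|.
\end{equation}
\end{theorem}

Both conclusions apply to the generators of \cite{HHLLW}, and also, for instance, to
\[
f(y,z)=-\sgn(y)\sqrt{|y|}+y\log(1+|y|)+e^{-y}|z|^2.
\]
The last result shows that no larger class of moduli can be admitted.

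\begin{theorem}\label{counter}
Let $\rho$ be a modulus which is not Osgood. There is a bounded generator $f(t,\omega,y)$ with
\[
|f(t,y)-f(t,y')|\leq\rho(|y-y'|)
\]
such that, for $\xi=0$ and $\ell(t,y)=y$, no deterministic flat solution exists.
\end{theorem}

For this generator, \eqref{free} has a bounded solution by \cite{LS}. So the existence statements of Theorems \ref{exist} and \ref{bounded} fail for every non-Osgood modulus, in particular for every H\"older exponent below one. Uniqueness fails for the classical reason: with $f=\rho(y^+\wedge1)$ and the same $\xi$ and $\ell$, there are several non-negative deterministic solutions with $K=0$.

\begin{example}{\upshape
In the setting of Theorem \ref{exist}, suppose that $\rho(u)\leq a+\beta u$, that $|f(t,0,z)|\leq\alpha_t+\frac\gamma2|z|^2$ with $\gamma>0$, and that $\exp(\gamma e^{\beta T}(|\xi|+\int_0^T\alpha_sds))$ is integrable. Following \cite{BH06,BH08}, put
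\[
V_t=\frac{e^{-\beta t}}{\gamma}\log\E_t\Big[\exp\Big(\gamma e^{\beta T}|\xi|+\gamma\int_t^Te^{\beta s}(a+\alpha_s)ds\Big)\Big].
\]
This non-negative process of class (D) solves the BSDE with terminal value $|\xi|$ and generator $a+\alpha_t+\beta y+\frac\gamma2e^{\beta t}|z|^2$. By Lemma \ref{sandwich} below, \eqref{free} has a solution between $-V$ and $V$. Hence a deterministic flat solution exists.}
\end{example}

\begin{remark}{\upshape
We do not consider generators depending on the law of $Y$, which are allowed in \cite{HMW}. Note also that our Osgood conditions are uniform in $z$, as is the Lipschitz condition in \cite{HHLLW,HMW}.}
\end{remark}

\section{BSDEs with a deterministic shift}

In this section $(H_q)$ and $(H_\rho)$ hold, except in Lemma \ref{sandwich}, which uses only $(H_q)$. For a bounded Borel function $k:[0,T]\to\R$, let $\mathrm E(k)$ denote the BSDE with terminal value $\xi$ and generator
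\[
f^k(t,y,z)=f(t,y+k_t,z).
\]
If $K\in\mathcal A^D$ and $k=K_T-K$, then $(Y,Z)$ solves \eqref{push} if and only if $(Y-k,Z)$ solves $\mathrm E(k)$.

A \emph{supersolution} of $\mathrm E(k)$ is a continuous semimartingale $y$ with $y_T\geq\xi$ and
\[
dy_t=-f^k(t,y_t,z_t)dt-dV_t+z_tdB_t,
\]
where $V$ is continuous, adapted and non-decreasing. For a \emph{subsolution}, $y_T\leq\xi$ and $V$ is non-increasing.

The next lemma is the domination argument of Bahlali, Eddahbi and Ouknine \cite{BEO} and Bahlali \cite{Ba}. We include its derivation from the theorem of Essaky and Hassani \cite{EH}.

\begin{lemma}\label{sandwich}
Let $\underline y\leq\overline y$ be a subsolution and a supersolution of $\mathrm E(k)$. Then $\mathrm E(k)$ has solutions between $\underline y$ and $\overline y$, and there is a largest one among them.
\end{lemma}
\begin{proof}
The main theorem of \cite{EH} contains the following statement. Let $\underline y\leq\overline y$ be continuous semimartingales with $\underline y_T\leq\xi\leq\overline y_T$. Let $g$ be a generator with $|g(t,y,z)|\leq\eta_t+C_t|z|^2$ for $y\in[\underline y_t,\overline y_t]$, where $\int_0^T\eta_tdt<\infty$ a.s.\ and $C$ is continuous and adapted. Then the doubly reflected equation
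\begin{gather*}
dy_t=-g(t,y_t,z_t)dt-dA^+_t+dA^-_t+z_tdB_t,\qquad y_T=\xi,\qquad\underline y\leq y\leq\overline y,\\
\int_0^T(y_t-\underline y_t)dA^+_t=\int_0^T(\overline y_t-y_t)dA^-_t=0,\qquad dA^+\perp dA^-,
\end{gather*}
with $A^\pm$ continuous, adapted and non-decreasing, has a maximal solution. No integrability with respect to $\PP$ is required.

This applies to $g=f^k$: at time $t$, use $(H_q)$ with the least integer $R>\sup|k|+\sup_{s\leq t}(|\underline y_s|+|\overline y_s|)$, and majorize $\gamma_R$ by a continuous function of this running supremum.

Let $\overline z,V$ be associated with $\overline y$, and put $D=\overline y-y\geq0$. By Tanaka's formula, $\int\one_{\{D=0\}}dD$ is non-decreasing. Hence $z=\overline z$ a.e.\ on $\{D=0\}$, and
\[
\one_{\{D=0\}}(-dV+dA^+-dA^-)\geq0.
\]
Thus $dA^-\leq dA^+$, and singularity gives $dA^-=0$. Symmetrically, $dA^+=0$. So $y$ solves $\mathrm E(k)$. It is the largest solution between the barriers, because any such solution also solves the doubly reflected equation.
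\end{proof}

We call a \emph{gauge} any positive Lipschitz function $c$ on $[0,T]$ with $-c'\geq\rho(2c)$ a.e. Since $\rho$ is Osgood and grows at most linearly, $\Theta(r)=\int_1^rdu/\rho(2u)$ is a bijection from $(0,\infty)$ onto $\R$. For $\lambda>0$, the function
\[
c_\lambda(t)=\Theta^{-1}(\Theta(\lambda)+T-t)
\]
is a strictly decreasing gauge with $c_\lambda(T)=\lambda$. It is continuous and increasing in $\lambda$, and tends to $0$ uniformly as $\lambda\downarrow0$.

\begin{lemma}\label{shift}
Let $y$ solve $\mathrm E(k')$, and let $c$ be a gauge with $|k-k'|\leq c$. Then $y-c$ is a subsolution and $y+c$ is a supersolution of $\mathrm E(k)$.
\end{lemma}
\begin{proof}
Both $c+k-k'$ and $c-k+k'$ lie in $[0,2c]$. Therefore $(H_\rho)$ gives
\[
f^k(t,y_t+c(t),z_t)\leq f^{k'}(t,y_t,z_t)-c'(t),\qquad f^k(t,y_t-c(t),z_t)\geq f^{k'}(t,y_t,z_t)+c'(t),
\]
which is the assertion.
\end{proof}

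Fix a solution $\oY$ of \eqref{free} and a number $M>0$. Let $\mathcal K_M$ be the set of Borel functions from $[0,T]$ to $[0,M]$. By the two lemmas, for each $k\in\mathcal K_M$ we may define
\begin{equation}\label{selection}
(y^k,z^k)=\text{the largest solution of $\mathrm E(k)$ such that }|y^k-\oY|\leq c_M.
\end{equation}

\begin{proposition}\label{select}
Let $k,k'\in\mathcal K_M$, $\lambda>0$ and $t\in[0,T]$.
\begin{itemize}
\item[\rm(a)] If $|k-k'|\leq c_\lambda$ on $[t,T]$, then $|y^k-y^{k'}|\leq c_\lambda$ on $[t,T]$.
\item[\rm(b)] If $k=K_T-K$ with $K\in\mathcal A^D$, then $y^k+k\geq\oY$.
\end{itemize}
\end{proposition}
\begin{proof}
We first claim that $v\leq y^k$ for every subsolution $v\leq\oY+c_M$ of $\mathrm E(k)$ such that $v-\oY$ is bounded. Choose $M'\geq M$ with $v\geq\oY-c_{M'}$, and let $\widehat y$ be the largest solution of $\mathrm E(k)$ between $\oY-c_{M'}$ and $\oY+c_M$. Then $\widehat y\geq y^k\geq\oY-c_M$, so that $\widehat y=y^k$. Lemma \ref{sandwich} provides a solution between $v$ and $\oY+c_M$. It lies below $\widehat y$, which proves the claim.

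Since $\oY-k$ is a subsolution of $\mathrm E(k)$ in the situation of (b), that assertion follows.

In (a) we may assume $t<T$. Take $t'\in(t,T)$ and put
\[
c(s)=\Theta^{-1}\big(\Theta(c_\lambda(s))+N(t'-s)^+\big).
\]
This gauge dominates $c_\lambda$ and equals it on $[t',T]$. For large $N$ it exceeds $M$ on $[0,t]$, so $|k-k'|\leq c$ everywhere. Lemma \ref{shift} and the claim give $y^{k'}-c\leq y^k$. Exchange $k$ and $k'$, and let $t'\downarrow t$.
\end{proof}

\section{General case}

We shall repeatedly use the following consequence of $(H_\ell)$. If $t_n\to t$, and $(X_n)$ is uniformly integrable and tends to $X$ in probability, then
\begin{equation}\label{cont}
\E[\ell(t_n,X_n)]\longrightarrow\E[\ell(t,X)].
\end{equation}
We begin with a bound on $K$ which involves the generator only on a fixed bounded range of $y$.

\begin{lemma}\label{apriori}
Assume $(H_\ell)$ and $(H_q)$, and let $\oY$ be a continuous adapted process of class {\rm(D)}. There is a constant $M_0$, depending only on $\oY$, $\ell$ and $(\alpha^R,\gamma_R)_{R>0}$, with the following property. Let $K\in\mathcal A^D$, and let $Y\geq\oY$ be a solution of \eqref{push} of class {\rm(D)} such that $\E[\ell(t,Y_t)]\leq0$ for $dK$-almost every $t$. Then $K_T\leq M_0$.
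\end{lemma}
\begin{proof}
By $(H_\ell)$, \eqref{cont} and compactness, there are $R_0,\eta>0$ with $\E[\ell(t,R_0)]\geq\eta$ for all $t$. If $\E[\ell(t,Y_t)]\leq0$, then
\[
\eta\leq\E\big[(\ell(t,R_0)-\ell(t,\oY_t))\one_{\{Y_t<R_0\}}\big]\leq C\,\E\big[(2+R_0+|\oY_t|)\one_{\{Y_t<R_0\}}\big].
\]
By uniform integrability, $\PP(Y_t<R_0)\geq2p$ for such $t$, where $p>0$ depends only on $\oY$ and $\ell$.

Choose $R>R_0\vee|\oY_0|$, and then $N$, so large that
\[
\tau=T\wedge\inf\Big\{t:\oY_t\leq-R\ \text{ or }\int_0^t\alpha^R_sds\geq N\Big\}
\]
satisfies $\PP(\tau<T)\leq p$. Put $\gamma=\gamma_R$ and $V=\exp(2\gamma(R-Y)^+)$. On $[0,\tau]$ we have $1\leq V\leq e^{4\gamma R}$, and the It\^o--Tanaka formula gives
\[
dV_t\geq2\gamma V_t\one_{\{Y_t<R\}}\big(dK_t-\alpha^R_tdt-Z_tdB_t\big).
\]
We localize and take expectations. Since $K$ is deterministic,
\[
2\gamma pK_T\leq2\gamma\,\E\Big[\int_0^\tau\one_{\{Y_t<R\}}dK_t\Big]\leq e^{4\gamma R}(1+2\gamma N),
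\]
which is the required bound.
\end{proof}

\begin{proposition}\label{main}
Assume $(H_\ell)$, $(H_\xi)$, $(H_q)$ and $(H_\rho)$. Let $\oY$ be a solution of \eqref{free} of class {\rm(D)}, let $M>M_0$, and use the selection \eqref{selection}. There is $K\in\mathcal A^D$ with $K_T\leq M_0$ such that, for $k=K_T-K$, the triple $(y^k+k,z^k,K)$ is a deterministic flat solution.
\end{proposition}
\begin{proof}
All the processes $y^k$ stay within $c_M(0)$ of $\oY$. This provides the uniform integrability needed in \eqref{cont}.

{\it Step 1. Penalization.}
Consider the set of non-increasing $n$-Lipschitz functions $k\in\mathcal K_M$ with $k_T=0$. It is convex and compact for the uniform norm. The map
\[
\Gamma_n(k)_t=M\wedge\Big(n\int_t^T1\wedge\big(\E[\ell(s,y^k_s+k_s)]\big)^-ds\Big)
\]
sends this set into itself, and it is continuous by Proposition \ref{select}(a) and \eqref{cont}. Schauder's theorem gives a fixed point $k^n$. Write
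\[
y^n=y^{k^n},\qquad e_n(t)=\E[\ell(t,y^n_t+k^n_t)].
\]
The function $e_n$ is continuous, and $dk^n$ is carried by $\{e_n<0\}$. Proposition \ref{select}(b) and Lemma \ref{apriori} yield $k^n_0\leq M_0<M$. Consequently $\int_0^T1\wedge e_n^-\,dt\leq M_0/n$.

By Helly's theorem we may pass to a subsequence such that $e_n^-\to0$ a.e.\ and $k^n\to k$ pointwise, where $k$ is non-increasing and $k_T=0$. Set $k_{0-}=k_0$, $k_{T+}=0$ and $J(t)=k_{t-}-k_{t+}$. In Steps 2--4 we assume that $J\not\equiv0$ and derive a contradiction.

{\it Step 2. Choice of a jump.}
Since $J$ vanishes outside a countable set, we can choose $\lambda>0$ such that $c=c_\lambda$ satisfies $J\neq2c$ everywhere and $J>2c$ somewhere. The set $\{J>2c\}$ is finite because $c\geq\lambda$. Let $t_*$ be its largest element, so that
\[
J(t_*)>2c(t_*),\qquad J(r)<2c(r)\quad\text{for }r>t_*.
\]

For $r\in(t_*,T]$, put $m(r)=\frac12(k_{r-}+k_{r+})$. By monotonicity and pointwise convergence, $r$ has a relatively open neighbourhood $O_r$ on which $|k^n-m(r)|\leq c$ for all large $n$. Cover $(t_*,T]$ by a sequence $O_{r_1},O_{r_2},\dots$ For $s>t_*$, define $k^*_s=m(r_i)$, where $i$ is the first index with $s\in O_{r_i}$. Put $k^*=0$ on $[0,t_*]$ and $y^*=y^{k^*}$.

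For each $t>t_*$, only finitely many indices are used on $[t,T]$. Thus $|k^n-k^*|\leq c$ on $[t,T]$ for large $n$, and Proposition \ref{select}(a) gives
\begin{equation}\label{band}
|y^n_t-y^*_t|\leq c(t)\qquad\text{for }t>t_*\text{ and }n\geq n_0(t).
\end{equation}
As $e_n^-\to0$ a.e., it follows that $\E[\ell(t,y^*_t+c(t)+k_t)]\geq0$ for almost every $t>t_*$. Letting $t\downarrow t_*$, we obtain
\begin{equation}\label{upper}
\E[\ell(t_*,y^*_{t_*}+c(t_*)+k_{t_*+})]\geq0.
\end{equation}
When $t_*=T$, this inequality follows directly from $(H_\xi)$.

Fix $v$ with $k_{t_*+}+2c(t_*)<v<k_{t_*-}$. For large $n$, let $s_n$ be the last time at which $k^n$ equals $v$. Then $s_n\to t_*$. Since $k^n<v$ on $(s_n,T]$, the point $s_n$ belongs to the support of $dk^n$, whence
\begin{equation}\label{active}
\E[\ell(s_n,y^n_{s_n}+v)]\leq0.
\end{equation}

{\it Step 3. A lower bound during the jump.}
Put $X=y^*-c$. We claim that
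\begin{equation}\label{lower}
(X_{s_n}-y^n_{s_n})^+\longrightarrow0\quad\text{in probability}.
\end{equation}
By \eqref{band} and a diagonal argument, there are times $u_n\geq s_n$ with $u_n\to t_*$ and $y^n_{u_n}\geq X_{u_n}$. If $t_*=T$, we simply take $u_n=T$.

Fix $R>0$, and let $\alpha,\gamma$ be given by $(H_q)$ for the radius $R+1+c_M(0)+M$. Define
\begin{gather*}
G_n=\{|\oY_{s_n}|\leq R\},\qquad W^n_t=X_{s_n}-y^n_t+\int_{s_n}^t\alpha_sds,\\
\tau_n=u_n\wedge\inf\Big\{t\geq s_n:|\oY_t-\oY_{s_n}|+\int_{s_n}^t\alpha_sds\geq1\Big\}.
\end{gather*}
On $[s_n,\tau_n]$, the process $W^n$ is bounded uniformly in $n$, and $\one_{G_n}e^{2\gamma W^n}$ is a submartingale by It\^o's formula. Therefore
\[
\E\big[\one_{G_n}(e^{2\gamma W^n_{s_n}}-1)^+\big]\leq\E\big[\one_{G_n}(e^{2\gamma W^n_{\tau_n}}-1)^+\big].
\]
Almost surely $\tau_n=u_n$ for large $n$, and then
\[
W^n_{\tau_n}\leq X_{s_n}-X_{u_n}+\int_{s_n}^{u_n}\alpha_sds\longrightarrow0.
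\]
Thus both expectations tend to zero. Since $R$ is arbitrary, \eqref{lower} follows.

{\it Step 4. The contradiction.}
By \eqref{lower}, $y^n_{s_n}\wedge X_{s_n}\to X_{t_*}$ in probability. Hence \eqref{active} and \eqref{cont} give
\[
\E[\ell(t_*,y^*_{t_*}-c(t_*)+v)]\leq0.
\]
But $v-c(t_*)>c(t_*)+k_{t_*+}$ and $\ell$ is strictly increasing. This contradicts \eqref{upper}.

{\it Step 5. Passage to the limit.}
We have shown that $k$ is continuous. Since the $k^n$ are monotone functions, they converge uniformly. Proposition \ref{select}(a) gives $y^n\to y^k$ in $\mathcal S^\infty$. By \eqref{cont}, $e_n$ converges uniformly to $e(t)=\E[\ell(t,y^k_t+k_t)]$, and so $e\geq0$. On a compact interval where $e>0$, the function $k^n$ is constant for large $n$, and therefore so is $k$. Thus $K=k_0-k$ satisfies \eqref{flat}.
\end{proof}

We can now prove the three positive results.

\medskip
\begin{proof}[Proof of Theorem \ref{exist}]
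If $\oY$ is a solution of \eqref{free} of class (D), Propositions \ref{main} and \ref{select}(b) give a deterministic flat solution with $0\leq Y-\oY\leq c_M(0)+M$. Conversely, let $(Y,Z,K)$ solve \eqref{push} with $Y\in\mathcal C$, and put $k=K_T-K$. For $\lambda>K_T$, Lemmas \ref{shift} and \ref{sandwich} give a solution of $\mathrm E(0)$ between $Y-k-c_\lambda$ and $Y-k+c_\lambda$. It belongs to $\mathcal C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
{\it Step 1. {\rm(i)} implies {\rm(ii)}.}
Let $(Y^i,Z^i,K^i)$, $i=1,2$, be deterministic flat solutions in $\mathcal C$. By Theorem \ref{exist}, \eqref{free} has a solution $\oY\in\mathcal C$. We use \eqref{selection} with $M>K^1_T+K^2_T$. By (i), every solution of \eqref{push} in $\mathcal C$ with $K_T\leq M$ equals $y^k+k$, where $k=K_T-K$. In particular, $Y^1-Y^2$ is bounded.

The set $F=\{t:Y^1_t=Y^2_t\text{ a.s.}\}$ is closed and contains $T$. Suppose that $a\notin F$, and let $b=\min(F\cap[a,T])$. Replace $(Y^2,Z^2,dK^2)$ by $(Y^1,Z^1,dK^1)$ on $[b,T]$. The result is again a deterministic flat solution in $\mathcal C$ with $K^2_T\leq M$. Now the functions $k^i=K^i_T-K^i$ agree on $[b,T]$.

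Let $\lambda$ be the infimum of those $\lambda'>0$ for which $|k^1-k^2|\leq c_{\lambda'}$ on $[a,T]$. If $\lambda=0$, Proposition \ref{select}(a) gives $a\in F$. So $\lambda>0$, and $|k^1-k^2|$ touches $c_\lambda$ at some $t\in[a,b)$. By symmetry, assume that $k^1_t-k^2_t=c_\lambda(t)$. For every $s>t$,
\[
k^1_t-k^1_s\geq k^2_t-k^2_s+c_\lambda(t)-c_\lambda(s)>0.
\]
Hence $t$ is in the support of $dK^1$, and
\[
\E[\ell(t,Y^1_t)]=0\leq\E[\ell(t,Y^2_t)].
\]
On the other hand, Proposition \ref{select}(a) gives
\[
Y^1_t-Y^2_t=y^{k^1}_t-y^{k^2}_t+c_\lambda(t)\geq0.
\]
As $\ell$ is strictly increasing, $t\in F$, contrary to the definition of $b$. Thus the two original solutions satisfy $Y^1=Y^2$. Their semimartingale decompositions then give $Z^1=Z^2$ and $K^1=K^2$.

{\it Step 2. {\rm(ii)} implies {\rm(i)}.}
Let $Y,Y'\in\mathcal C$ be distinct solutions of \eqref{push} with the same $K$, labelled so that $Y'\leq Y$ fails. Put $k=K_T-K$. The loss $\ell(t,y)=y-\E[Y_t]$ satisfies $(H_\ell)$ and $(H_\xi)$, and $(Y,Z,K)$ is a deterministic flat solution for it.

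As in the proof of Theorem \ref{exist}, \eqref{free} has a solution $\oY$ with $Y'-\oY$ bounded. Take $M>M_0\vee K_T$ such that $|Y'-k-\oY|\leq M$. Then $y^k+k\geq Y'$ by \eqref{selection}, and so $y^k+k\neq Y$. The solution given by Proposition \ref{main} lies in $\mathcal C$ and is therefore different from $(Y,Z,K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Let $f_R(t,y,z)=f(t,(-R)\vee(y\wedge R),z)$. This generator satisfies $(H_\rho)$ with $\rho_R$, and it satisfies the growth bounds of $(H_b)$ with the same $\varphi$ and $\psi$. If $Y$ is a bounded solution of \eqref{push} for $f$ or $f_R$, put $\gamma=\varphi(\|Y\|_\infty)$. It\^o's formula for $e^{4\gamma Y}$ shows that $Z\in BMO$.

{\it Step 1. Existence.}
The solution of $-b'=\psi(b)$, $b(T)=\|\xi\|_\infty+1$, exists on $[0,T]$. Lemma \ref{sandwich}, applied to $-b$ and $b$, gives a bounded solution $\oY$ of \eqref{free}. For $R\geq\|\oY\|_\infty$ it also solves the equation with generator $f_R$. Proposition \ref{main} then gives a bounded deterministic flat solution for $f_R$, with $Y\geq\oY$ and $K_T\leq M_0$. The constant $M_0$ does not depend on $R$.

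Let $v(t)=\sup_{s\geq t}\|Y_s^+\|_\infty$. By the It\^o--Tanaka formula,
\[
\exp\Big(2\gamma\Big(Y_t^++K_t+\int_0^t\psi(v(s))ds\Big)\Big)
\]
is a bounded submartingale. Hence
\[
v(t)\leq\|\xi\|_\infty+M_0+\int_t^T\psi(v(s))ds.
\]
Bihari's inequality bounds $v$ independently of $R$. For large $R$ the truncation is therefore inactive.

{\it Step 2. Uniqueness.}
Any two bounded solutions solve the problem for $f_R$ when $R$ is large. So it suffices to check (i) of Theorem \ref{unique} for $f_R$ and $\mathcal C=\mathcal S^\infty$. Let $Y,Y'$ be bounded solutions with the same $K$. By \eqref{lipz},
\[
f_R(t,Y'_t,Z_t)-f_R(t,Y'_t,Z'_t)=\beta_t\cdot(Z_t-Z'_t)\qquad\text{with }\beta\in BMO.
\]
The stochastic exponential of $\int\beta\,dB$ is the density of a probability $\mathbb Q\sim\PP$, see \cite{Ka}. Girsanov's theorem and Tanaka's formula give
\[
(Y_t-Y'_t)^+\leq\E^{\mathbb Q}_t\Big[\int_t^T\rho_R((Y_s-Y'_s)^+)ds\Big].
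\]
Bihari's inequality, applied to $\sup_{s\geq t}\|(Y_s-Y'_s)^+\|_\infty$, yields $Y\leq Y'$. We conclude by symmetry.
\end{proof}

\section{A counter-example}

This section proves Theorem \ref{counter}. The generator will have a high and a low branch, and the constraint will test whether about half of a given event lies on each branch. An independent coin would pass every test, but no $\F_T$-measurable choice can. An obstruction of this kind is known for pure equilibria of games with a continuum of players, see Khan, Rath and Sun \cite{KRS}. Here we must also deal with solutions which fail infinitely many tests, or which change branch through their martingale part.

Fix a non-Osgood modulus $\rho$ and put $I(r)=\int_0^rdu/\rho(u)<\infty$. It is enough to construct a generator with modulus $2\rho$, since we may start from $\rho/2$. It is also enough to treat the constraint
\begin{equation}\label{constraint}
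\E[Y_t]\geq t-T.
\end{equation}
Indeed, $Y_t+T-t$ then corresponds to the loss $\ell(t,y)=y$ and the generator $1+f(t,y-T+t)$.

\subsection{The generator}

For $n\geq1$ and $0\leq i\leq6$, put
\[
t_n=T(1-2^{-n}),\qquad h_n=\frac{T2^{-n}}{24},\qquad\tau_{n,i}=t_{n+1}-2ih_n.
\]
We call $[t_n,t_{n+1})$ \emph{stage} $n$. For $1\leq i\leq6$, we call $[\tau_{n,i},\tau_{n,i-1})$ its \emph{phase} $i$, so phases are numbered backwards in time. In stage $n$ we have $12h_n\leq T-t\leq24h_n$. Choose inductively $a_n>0$ so small that
\begin{equation}\label{scales}
\max\{a_n,\ I(9a_n),\ T\rho(9a_n)\}\leq h_n,\qquad a_{n+1}+3T\rho(9a_{n+1})\leq a_n.
\end{equation}

Let $U_0,U_1,\dots$ be independent uniform variables on $(0,1)$ which generate $\F_{t_1}$ up to null sets. They can be obtained from the Wiener integrals of an orthonormal basis of $L^2([0,t_1];\R^d)$. The $\sigma$-fields
\[
\mathscr G_n=\sigma(U_0,\dots,U_n;\ B_t-B_{t_1},\ t_1\leq t\leq t_n)\subset\F_{t_n}
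\]
increase and generate $\F_T$ up to null sets. Hence $\bigcup_n\mathscr G_n$ contains a countable family $\mathcal D$ which is dense in $\F_T$ for the distance $\PP(A\triangle A')$. Choose $A_1=\emptyset$ and $A_{n+1}\in\mathscr G_n$ so that every member of $\mathcal D$ occurs infinitely often.

Let $\Omega_1=\{U_0\leq1/2\}$ and $\Omega_0=\Omega\setminus\Omega_1$. We write $\PP'$ and $\E'$ for probability and expectation conditional on $\Omega_1$. Put $\delta=1/20$ and
\begin{gather*}
G_n=U_n^2\one_{\{U_n\leq\delta\}}+(1+\one_{A_n})\one_{\{U_n>\delta\}},\\
g_n=a_nG_n\one_{\Omega_1},\qquad\theta_n=a_n(G_n-2^{-n}U_n^2)\one_{\Omega_1},\qquad\mu_n=\tfrac12\E[g_n].
\end{gather*}
On $\Omega_1$ we have $a_nU_n^2/2\leq\theta_n<g_n\leq2a_n$. Also $0<\mu_n\leq a_n$.

Let $\chi(x)=(-1)\vee(x\wedge1)$. Given a phase of stage $n$ and $r_0,r_1\in(0,2a_n]$, let $r(t)$ equal $r_0$ at the right endpoint and $r_1$ at the left endpoint, with $I(r(t))$ affine in $t$. Then $|r'|\leq\rho(r)$ by \eqref{scales}. The \emph{dilation from $r_0$ to $r_1$} is the generator
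\[
-r'(t)\chi(y/r(t)).
\]
It has modulus $2\rho$, because $\rho(r)\min(2,u/r)\leq2\rho(u)$ by concavity. For this generator the ordinary differential equation $u'=-f(t,u)$ is Lipschitz, and its backward flow across the phase is
\begin{equation}\label{dilation}
y\longmapsto y+(r_1-r_0)\chi(y/r_0).
\end{equation}

Set $f=0$ on $[0,t_1)\cup\{T\}$, and define $f$ in stage $n$ as follows.
\begin{itemize}
\item Phase 1. On $\Omega_1$, $f$ is the dilation from $\theta_{n+1}$ to $g_n$. On $\Omega_0$, $f=0$.
\item Phases 2 and 4. Let $\sigma$ be the midpoint of the phase. Then $f=-625$ on the right half, and $f=(T-\sigma+\mu_n)/h_n$ on the left half.
\item Phase 3. On $\Omega_0$, $f$ is the dilation from $\delta a_n$ to $3\delta a_n$. On $\Omega_1$, $f=0$.
\item Phase 5. $f(t,y)=-\rho\big((y\wedge(\theta_n-y))^+\big)$.
\item Phase 6. $f(t,y)=\rho(y^-\wedge9a_n)-\rho\big((y-\theta_n)^+\wedge9a_n\big)$.
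\end{itemize}
In stage $n$ the generator is $\F_{t_n}$-measurable. It has modulus $2\rho$ and satisfies $-625\leq f\leq25$. Outside phases 2 and 4 we have $|f|\leq\rho(9a_n)$.

Consider any backward solution of $u'=-f(t,u)$ through phases 5 and 6, starting from $u(\tau_{n,4})=\eta\in[-9a_n,9a_n]$. In phase 5, points of $(0,\theta_n)$ reach $0$ within time $2I(\theta_n/2)\leq2h_n$, and points outside $(0,\theta_n]$ do not move. In phase 6, every point reaches its projection on $[0,\theta_n]$ within time $I(9a_n)$ and stays there. Thus
\begin{equation}\label{round}
u(t_n)=0\quad\text{if }\eta<\theta_n,\qquad u(t_n)=\theta_n\quad\text{if }\eta>\theta_n.
\end{equation}

\subsection{Non-existence}

Suppose that $(Y,Z,K)$ is a deterministic flat solution for this generator, with $\xi=0$ and the constraint \eqref{constraint}. Since $Y$ is of class (D) and $f$ is bounded,
\begin{equation}\label{rep}
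Y_t=\E_t\Big[\int_t^Tf(s,Y_s)ds\Big]+K_T-K_t.
\end{equation}
In particular, $Y$ is bounded.

\begin{lemma}\label{ode}
Let $[t',t'']\subset[t_n,t_{n+1}]$ be an interval on which $K$ is constant. Let $E\in\F_{t_n}$, and let $\eta$ be bounded and $\F_{t_n}$-measurable. If $Y_{t''}\leq\eta$ on $E$, then on $E$ the process $Y$ is bounded above on $[t',t'']$ by a pathwise solution of $u'=-f(t,u)$, $u(t'')=\eta$. The analogous statement holds for lower bounds.
\end{lemma}
\begin{proof}
The generators $f_j(t,y)=\sup_x(f(t,x)-j|x-y|)$ are Lipschitz, are uniformly bounded, and decrease to $f$ uniformly. The pathwise solution $u_j$ for $f_j$ is $\F_{t_n}$-measurable, so it solves the corresponding BSDE with $Z=0$. The Lipschitz comparison theorem gives $Y\leq u_j$ on $E$. The $u_j$ decrease to a solution for $f$. Lower bounds are obtained symmetrically.
\end{proof}

\begin{lemma}\label{stage}
The process $K$ is constant on phases $1$, $3$, $5$ and $6$. For each $n$ there is an $\F_{t_n}$-measurable variable $x_n:\Omega_1\to[0,1]$ with $Y_{t_n}=\theta_nx_n$ on $\Omega_1$. Moreover,
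\begin{equation}\label{key}
Y_{\tau_{n,4}}=g_n\E_{\tau_{n,4}}[x_{n+1}]+a_ns_n\qquad\text{on }\Omega_1,
\end{equation}
where
\begin{equation}\label{signal}
m_n=\tfrac12\E'\big[G_n(\tfrac12-x_{n+1})\big],\qquad s_n=\sgn(m_n)(|m_n|-\delta)^+.
\end{equation}
\end{lemma}
\begin{proof}
{\it Step 1. The reflection.}
The function $w(t)=\E[Y_t]+T-t$ is non-negative and vanishes at $T$, and $dK$ is carried by its zeros. Integrating from $t$ to the next zero and using $f\leq25$, we get $w(t)\leq26(T-t)$. So $w\leq624h_n$ in stage $n$.

Let $\sigma$ be the midpoint of phase 2 or 4. On the right half of that phase, Skorokhod's lemma gives
\[
w(t)=\big(w(\sigma+h_n)-624(\sigma+h_n-t)\big)^+,
\]
so $w(\sigma)=0$. On the left half $f>0$, hence $w>0$ and $K$ is constant. The choice of $f$ now gives $\E[Y_{\sigma-h_n}]=\mu_n$. Since $f$ is deterministic and independent of $y$ in these phases,
\begin{equation}\label{centre}
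Y_{\tau_{n,i}}=\E_{\tau_{n,i}}[Y_{\tau_{n,i-1}}]-\E[Y_{\tau_{n,i-1}}]+\mu_n,\qquad i=2,4.
\end{equation}

If $t$ lies in another phase of stage $n$, integrate from $t$ to the next left endpoint of a phase 2 or 4, where the mean is positive. This gives $\E[Y_t]\geq-T\rho(9a_n)\geq-h_n>t-T$. So $K$ is constant on these phases.

{\it Step 2. The size of $Y$.}
By Step 1, $|\E[Y_{t_{n+1}}]|\leq a_{n+1}+T\rho(9a_{n+1})$. In \eqref{rep}, neither $K$ nor phases 2 and 4 contribute to $Y_t-\E[Y_t]$. Hence
\[
|Y_{t_{n+1}}-\E[Y_{t_{n+1}}]|\leq2T\rho(9a_{n+1}),
\]
and \eqref{scales} yields $|Y_{t_{n+1}}|\leq a_n$.

During a dilation, $\int|f|dt\leq|r_1-r_0|$. Together with \eqref{centre}, this gives successively
\[
|Y_{\tau_{n,1}}|\leq3a_n,\quad|Y_{\tau_{n,2}}|\leq7a_n,\quad|Y_{\tau_{n,3}}|\leq8a_n,\quad|\E[Y_{\tau_{n,3}}]-\mu_n|\leq a_n,\quad|Y_{\tau_{n,4}}|\leq9a_n.
\]
By Lemma \ref{ode} and \eqref{round}, $0\leq Y_{t_n}\leq\theta_n$ for every $n$. This defines $x_n$ and shows that $Y_{t_n}=0$ on $\Omega_0$.

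{\it Step 3. The first four phases.}
In phase 1, Lemma \ref{ode} gives $Y=0$ on $\Omega_0$ and $0\leq Y\leq r$ on $\Omega_1$. On $\Omega_1$, the process $Y/r$ is therefore a bounded local martingale, and $Y_{\tau_{n,1}}=g_n\E_{\tau_{n,1}}[x_{n+1}]$. It follows that $\mu_n-\E[Y_{\tau_{n,1}}]=a_nm_n$. By \eqref{centre},
\[
Y_{\tau_{n,2}}=g_n\E_{\tau_{n,2}}[x_{n+1}]+a_nm_n\ \text{ on }\Omega_1,\qquad Y_{\tau_{n,2}}=a_nm_n\ \text{ on }\Omega_0.
\]
In phase 3, $Y$ is a martingale on $\Omega_1$. On $\Omega_0$, Lemma \ref{ode} and \eqref{dilation} give $Y_{\tau_{n,3}}=a_nm_n+2\delta a_n\chi(m_n/\delta)$. Thus
\[
\E[Y_{\tau_{n,3}}]=\mu_n+\delta a_n\chi(m_n/\delta).
\]
Since $m_n-\delta\chi(m_n/\delta)=s_n$, a second use of \eqref{centre} proves \eqref{key}.
\end{proof}

The next estimate controls changes of branch.

\begin{lemma}\label{rigid}
Put $\varepsilon_n=1\wedge(2^{1-n}+2|s_n|U_n^{-2})$. For $\beta\in\{0,1/2\}$,
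\begin{equation}\label{sub}
(1-\beta)x_n\leq\E_{t_n}[(x_{n+1}-\beta)^+]+\varepsilon_n\qquad\text{on }\Omega_1.
\end{equation}
\end{lemma}
\begin{proof}
We work on $\Omega_1$, conditionally on $\F_{t_n}$. In phase 5 we have $dY=q(Y)dt+ZdB$, where $q(y)=\rho((y\wedge(\theta_n-y))^+)$. Let $v$ solve $v'=q(v)$ backwards from $v(\tau_{n,4})=\beta\theta_n$. Then $0\leq v\leq\beta\theta_n$ and $v(\tau_{n,5})=0$. The drift of $(Y-v)/(\theta_n-v)$ is
\[
\frac1{\theta_n-v}\Big(q(Y)-q(v)\frac{\theta_n-Y}{\theta_n-v}\Big).
\]
It is non-negative for $v<Y\leq\theta_n$ because $q$ is concave on $[0,\theta_n]$, and it is clearly non-negative for $Y>\theta_n$. By Tanaka's formula, $(Y-v)^+/(\theta_n-v)$ is a submartingale in phase 5. In phase 6, $Y^+$ is a submartingale because $f\leq0$ for $y>0$. Consequently
\[
(1-\beta)x_n\leq\E_{t_n}\big[(Y_{\tau_{n,4}}/\theta_n-\beta)^+\big].
\]
By \eqref{key} and $\theta_n\geq a_nU_n^2/2$,
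\[
Y_{\tau_{n,4}}/\theta_n\leq\E_{\tau_{n,4}}[x_{n+1}]+2^{1-n}+2|s_n|U_n^{-2}.
\]
Jensen's inequality and the bound $x_n\leq1$ give \eqref{sub}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
We work under $\PP'$ and show that the series $\sum_n\sqrt{|s_n|}$ can neither converge nor diverge.

{\it Step 1. The series cannot converge.}
Suppose that it converges. Since $\int_0^1\min(1,a/u^2)du\leq2\sqrt a$, we have $\sum_n\E'[\varepsilon_n]<\infty$. By \eqref{sub} with $\beta=0$, the sequence $x_n+\sum_{j<n}\varepsilon_j$ is a submartingale bounded in $L^1$. So $x_n$ converges a.s.\ to an $\F_T$-measurable variable $x$ with values in $[0,1]$.

Taking expectations in \eqref{sub} with $\beta=1/2$ and passing to the limit, we get
\[
0\geq\E'\big[\tfrac12x-(x-\tfrac12)^+\big]=\tfrac12\E'[x\wedge(1-x)].
\]
Thus $x\in\{0,1\}$ a.s.

Since $s_n\to0$, we have $\limsup_n|m_n|\leq\delta$. Also $|G_n-1-\one_{A_n}|\leq2\cdot\one_{\{U_n\leq\delta\}}$. For $A\in\mathcal D$, let $n\to\infty$ in \eqref{signal} along the indices with $A_n=A$. We find
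\[
\big|\E'[(1+\one_A)(\tfrac12-x)]\big|\leq3\delta.
\]
By density this holds for all $A\in\F_T$. Apply it to $A=\{x=0\}$ and $A=\{x=1\}$, and subtract. The result is $1/2\leq6\delta=3/10$, which is false.

{\it Step 2. If the series diverges, $x_n$ is a function of $(U_j)_{j\geq n}$.}
By \eqref{signal}, $|s_n|<1/2$, whereas $\theta_n\geq a_n/2$ on $\{U_n>\delta\}$. Therefore, as subsets of $\Omega_1$,
\begin{align*}
D_n^+&:=\{a_ns_n>\theta_n\}=\{U_n\leq\delta,\ (1-2^{-n})U_n^2<s_n\},\\
D_n^-&:=\{g_n+a_ns_n<\theta_n\}=\{2^{-n}U_n^2<-s_n\}.
\end{align*}
The numbers $s_n$ are deterministic. So the events $D_n=D_n^+\cup D_n^-$ are independent under $\PP'$, and
\[
\PP'(D_n)\geq\delta\wedge\sqrt{|s_n|},\qquad\PP'(D_n^+)\leq\delta.
\]
Outside $D_n$ we have $a_ns_n<\theta_n<g_n+a_ns_n$ a.s., since $U_n$ has no atoms. From \eqref{key}, Lemma \ref{ode} and \eqref{round} we obtain two rules:
\begin{itemize}
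\item $x_n=1$ on $D_n^+$, and $x_n=0$ on $D_n^-$;
\item if $x_{n+1}=i\in\{0,1\}$ on an event $E\in\F_{t_1}$, then $x_n=i$ on $E\setminus D_n$.
\end{itemize}
If the series diverges, infinitely many $D_j$ occur a.s., by the Borel--Cantelli lemma. Let $\nu_n$ be the first $j\geq n$ for which $D_j$ occurs. Backward induction on each event $\{\nu_n=j\}$ shows that
\begin{equation}\label{explicit}
x_n=1\ \text{ if }s_{\nu_n}>0,\qquad x_n=0\ \text{ if }s_{\nu_n}<0.
\end{equation}
As $s_{\nu_n}\neq0$, this expresses $x_n$ as a function of $(U_j)_{j\geq n}$.

{\it Step 3. The series cannot diverge.}
Suppose that it diverges, and put $p_n=\E'[x_n]$. The variable $G_n$ is $\mathscr G_n$-measurable, so by Step 2 it is independent of $x_{n+1}$ under $\PP'$. Hence
\[
m_n=\kappa_n(\tfrac12-p_{n+1}),\qquad\kappa_n=\tfrac12\E'[G_n]\in(0,1].
\]
If $p_{n+1}\leq\frac12+\delta$, then $m_n\geq-\delta$, and so $s_n\geq0$. When $s_n=0$, we have $p_n=p_{n+1}$. When $s_n>0$, we have $p_{n+1}<\frac12$ and $p_n\leq p_{n+1}+\PP'(D_n^+)$. In both cases $p_n\leq\frac12+\delta$.

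Assume that $p_n\leq\frac12+\delta$ for infinitely many $n$. Then this holds for all $n$, and all $s_n$ are non-negative. By \eqref{explicit}, $p_n=1$, a contradiction.

Otherwise, $p_n>\frac12+\delta$ for all large $n$. Then $s_n\leq0$ for all large $n$, and \eqref{explicit} gives $p_n=0$ for all large $n$. This is again a contradiction.

Hence no deterministic flat solution exists.
\end{proof}

\end{document}
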